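\documentclass[11pt]{article}
\usepackage{times,fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}
\newcommand{\Build}{\textnormal{\textsc{Build}}}
\newcommand{\Rebuild}{\textnormal{\textsc{Rebuild}}}
\newcommand{\Delete}{\textnormal{\textsc{Delete}}}

\title{A Short Proof of the Work-Span Tradeoff for \\ Directed Single Source Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hair, Li, Li, and Zhang showed that single-source shortest paths in a directed graph with nonnegative real weights can be computed deterministically in $O(n^{1+o(1)}t^2+m^{1+o(1)})$ work and $\Ot(n/t)$ span, for every $t\in[1,n]$. We give a short, self-contained proof of their theorem. The proof also sharpens the work bound to $\Ot(nt^2+m)$.
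\end{abstract}

\section{Introduction}

We study single-source shortest paths (SSSP) in a directed graph with $n$ vertices, $m$ edges, and nonnegative real weights that may only be added and compared. A parallel algorithm is measured by its \emph{work}, the total number of operations, and its \emph{span}, the length of its critical path. Dijkstra's algorithm has near-linear work but settles one vertex at a time, while repeated min-plus squaring has polylogarithmic span but roughly cubic work. For undirected graphs, Shi and Spencer~\cite{SS99} interpolated between the two with $\Ot(nt^2+m)$ work and $\Ot(n/t)$ span.\footnote{The notation $\Ot(\cdot)$ omits factors of $\log^{O(1)}n$.} Hair, Li, Li, and Zhang~\cite[Theorem 6.1]{HLLZ26} recently extended this tradeoff to directed graphs, losing a factor $n^{o(1)}$ in the work. Table~\ref{tab:history} lists these and related bounds.

We give a simpler proof of their result, which also removes that loss.

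\begin{theorem}[See Theorem~\ref{thm:final}]
For every $t\in[1,n]$, directed SSSP with nonnegative real weights can be solved deterministically in $\Ot(nt^2+m)$ work and $\Ot(n/t)$ span.
\end{theorem}

To our knowledge, the only earlier proof of the directed tradeoff is the one in~\cite{HLLZ26}. It stacks up to $\sqrt{\log n}$ layered data structures, each maintained by deleting vertices from the one below and rolling the deletions back. Our algorithm uses one layered structure and one kind of search, which looks two edges ahead. From the literature it needs only parallel sorting, prefix sums, and search trees.

\begin{table}[ht]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Algorithm} & \textbf{Work} & \textbf{Span} & \textbf{Restrictions}\\ \hline
Spencer~\cite{Spe97} & $\Ot(n^2t)$ & $\Ot(n/t)$ & \\ \hline
Shi and Spencer~\cite{SS99} & $\Ot(nt^2+m)$ & $\Ot(n/t)$ & undirected\\ \hline
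Karczmarz et al.~\cite{KNS26} & $\Ot(n^{9/5}t^{17/5}+m)$ & $\Ot(n/t)$ & $t\le n^{1/17}$\\ \hline
Hair et al.~\cite{HLLZ26} & $O(n^{1+o(1)}t^2+m^{1+o(1)})$ & $\Ot(n/t)$ & \\ \hline
\textbf{This paper} & $\Ot(nt^2+m)$ & $\Ot(n/t)$ & \\ \hline
\end{tabular}
\caption{Selected tradeoffs for SSSP with nonnegative real weights. The earlier bounds are as listed in~\cite{HLLZ26}.}
\label{tab:history}
\end{table}

\subsection{Techniques}

As in~\cite{Spe97,SS99,KNS26,HLLZ26}, each round settles the next $t$ vertices in Dijkstra's order. We maintain shortcut edges through which these vertices are $O(\log n)$ hops from the source. A \emph{search} from a vertex $a$ creates shortcuts from $a$ to the $2t$ vertices nearest to it within two hops. Such \emph{near-lists} go back to Spencer~\cite{Spe97}, and a search computes one row of a truncated min-plus square, a standard device for finding nearest vertices (see, e.g.,~\cite{CDKL19}).

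\paragraph{Heavy vertices.}
Karczmarz, Nadara, and Soko\l owski~\cite{KNS26} call a vertex \emph{heavy} once it occurs in too many near-lists, and exclude it from later ones. Hair et al.~\cite{HLLZ26} repeat this over $O(\log n)$ levels of geometrically decreasing size, where each level computes lists for the heavy vertices of the previous one. We keep their hierarchy. We also take from them the construction of a level in batches, the slack of a factor two in the list size, the promotion of a vertex with a depleted list to all higher levels, and the idea of cutting a path at its first vertex in each level.

\paragraph{Searching without repairs.}
The lists in~\cite{HLLZ26} must correctly describe hop-bounded distances in the graph without the heavy vertices. To exclude a heavy vertex, one therefore has to repair the structure used for searching, and later undo the repair. This leads to their second hierarchy, indexed by hop bounds, and to the factor $n^{o(1)}$.

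Our main observation is that no repair is needed. We ignore the edges entering a heavy vertex, continue searching with the edges that remain, and keep the output of every search in the level. The resulting lists need not describe the graph without the heavy vertices. However, they only have to shorten a shortest path $P$ whose vertices will all be settled in the same round. A search from $a$ can fail to merge two consecutive hops along $P$ for two reasons. Either a vertex of $P$ is heavy, or the list of $a$ fills up with closer vertices. In the second case, at least $t$ of those vertices are settled in earlier rounds than $P$, so $a$ is promoted before $P$ is needed. Either way $P$ meets the next level, which takes it over.

\paragraph{Rebuilding on overflow.}
We promote a vertex when it has lost $t$ shortcuts of one level, and we rebuild a level when the next one becomes too large. Counting lost shortcuts then bounds the total cost. This replaces the fixed schedule and the counter game of~\cite{HLLZ26} by an amortization in the style of the logarithmic method~\cite{BS80}.

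\subsection{Related Work}

Setting aside congested vertices and handling them in further layers is also a technique in dynamic all-pairs shortest paths~\cite{PW20}. For real weights, Lifshitz~\cite{Lif26} recently computed all-pairs distances in $\Ot(nm)$ work and polylogarithmic span, which is preferable to the tradeoff above once $t$ exceeds about $\sqrt m$. We do not use that result. For polynomially bounded nonnegative integer weights, near-linear work is possible with span $n^{1/2+o(1)}$~\cite{CF23,RHM23}, and with smaller span on non-sparse graphs~\cite{ABPS26}.

\section{Preliminaries}\label{sec:prelim}

The input is a simple directed graph $G_0=(V_0,E_0,w)$ and a source $s$. We discard the edges entering $s$ and round $t$ up to an integer. We use a PRAM with concurrent reads and unit-cost addition and comparison of reals. Each of the following takes $\Ot(b)$ work and $\Ot(1)$ span deterministically: sorting $b$ items~\cite{Bat68} or taking their prefix sums, and searching for, inserting, deleting, or listing $b$ items in balanced search trees of polynomial size~\cite{BFS16}. All sets and all nonzero counters below are stored in such trees. Simultaneous updates are grouped by sorting.

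\paragraph{Degrees and ties.}
Two standard reductions let us assume the following.
\begin{enumerate}
\item \textbf{In-degrees are $O(1+m/n)$.} Let $\Delta=1+\lfloor m/n\rfloor$. If $v$ has in-degree $k>\Delta$, split its incoming edges into $g=\lceil k/\Delta\rceil$ groups of size at most $\Delta$. Create a zero-weight path $v_g\to\dots\to v_1=v$, and redirect the $j$th group to $v_j$. This preserves distances and adds at most $m/\Delta\le n$ vertices and as many edges.
\item \textbf{Weights are positive, and walks from one vertex to different vertices have different weights.} After the first reduction, number the vertices $1,\dots,n$ and replace $w(u,v)$ by the pair $(w(u,v),\,n+v-u)$. Pairs are added coordinatewise and compared lexicographically. Every edge is now positive, and the second coordinate of a walk from $u$ to $v$ is congruent to $v-u$ modulo $n$. The first coordinate of a distance is the original distance.
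\end{enumerate}
Let $d(v)$ be the distance from $s$ to $v$ in $G_0$. Order the reachable vertices other than $s$ by $d$, and cut this order into consecutive \emph{blocks} $B_1,\dots,B_R$ of $t$ vertices, where the last block may be smaller. Thus $R\le\lceil n/t\rceil$. The algorithm will find $B_r$ in round $r$.

\paragraph{The working graph.}
The algorithm maintains a multigraph $G$, initially $G_0$, to which it adds edges and from which it deletes the blocks it has found. Every edge $e=(u,v)$ of $G$ will have the weight of some walk from $u$ to $v$ in $G_0$. Hence no edge enters $s$, the second assumption above holds in $G$, and $d(v)\le d(u)+w(e)$. We call $e$ \emph{tight} if $d(v)=d(u)+w(e)<\infty$, and we call a path tight if all its edges are. Note that $d$ strictly increases along a tight path.

A vertex can be \emph{hidden} temporarily, and an edge is \emph{visible} if its head is not hidden. Each vertex stores its incoming edges in one search tree, and its visible outgoing edges, ordered by weight, in another. Hiding or unhiding a set of vertices therefore takes $\Ot(1)$ span, and $\Ot(1)$ work per vertex and per incoming edge. Among parallel edges leaving $s$, we keep only a lightest one. Any other pair of vertices will be joined by $O(\log^2 n)$ edges, by Item~2 of Lemma~\ref{lem:build}. The work of removing an edge for good is always charged to its insertion.

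\begin{definition}[Shortcut Hierarchy]\normalfont
Let $\ell=\lfloor\log_2 n\rfloor+1$, so that $2^\ell>n$. The hierarchy has two components.
\begin{enumerate}
\item Vertex sets $H_0,\dots,H_\ell\subseteq V(G)\setminus\{s\}$, not necessarily nested, with $H_0=V(G)\setminus\{s\}$.
\item Disjoint edge sets $S_0,\dots,S_{\ell-1}$, which together contain all added edges of $G$ except those leaving $s$. The edges in $S_i$ are the \emph{level-$i$ shortcuts}.
\end{enumerate}
It is \emph{balanced} if $|H_i|\le n/2^i$ for all $i$. In that case $H_\ell=\emptyset$.
\end{definition}

\section{Using Near-Lists to Add Shortcuts}

Let $d^h(a,b)$ be the least weight of a path in $G$ from $a$ to $b$ that has at most $h$ edges, all of them visible. The \emph{near-list} $\NL^h(a)$ consists of the $2t$ vertices $b$ with the smallest finite values $d^h(a,b)$, or of all vertices with a finite value if there are fewer. It always contains $a$, since $d^h(a,a)=0$.

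The operation $\Search(a)$ adds to $G$ an edge $(a,b)$ of weight $d^2(a,b)$ for each $b\in\NL^2(a)\setminus\{a\}$. When several searches run in parallel, they all read $G$ before any of them adds an edge.

\begin{lemma}\label{lem:search}
$\Search(a)$ takes $\Ot(t^2)$ work and $\Ot(1)$ span.
\end{lemma}

\begin{proof}
Since edge multiplicities are $\Ot(1)$, any list $\NL^1(u)$ can be read off the $\Ot(t)$ lightest visible edges leaving $u$. For each $u\in\NL^1(a)$ and $b\in\NL^1(u)$, offer $b$ the value $d^1(a,u)+d^1(u,b)$, which is at least $d^2(a,b)$. Sort these at most $4t^2$ offers, keep the best one for each vertex, and return the best $2t$ vertices.

It suffices to show that every $b\in\NL^2(a)$ is offered $d^2(a,b)$. Choose $u$, possibly equal to $a$, with $d^2(a,b)=d^1(a,u)+d^1(u,b)$. If $u\notin\NL^1(a)$, then $\NL^1(a)$ has $2t$ vertices $x$, each with $d^2(a,x)<d^1(a,u)\le d^2(a,b)$. If $b\notin\NL^1(u)$, then $\NL^1(u)$ has $2t$ vertices $x$, each with $d^2(a,x)\le d^1(a,u)+d^1(u,x)<d^2(a,b)$. Both cases contradict $b\in\NL^2(a)$.
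\end{proof}

The next lemma says what happens when a search fails to merge two tight edges.

\begin{lemma}\label{lem:merge}
Let $b\in B_r$, and suppose that $\Search(a)$ runs while $G$ has visible tight edges $(a,u)$ and $(u,b)$. Then the search adds a tight edge $(a,b)$, or it adds at least $t$ edges with heads in $B_1\cup\dots\cup B_{r-1}$.
\end{lemma}

\begin{proof}
The two tight edges give $b\ne a$ and $d(a)+d^2(a,b)=d(b)$. So if $b\in\NL^2(a)$, the added edge $(a,b)$ is tight. Otherwise the search adds edges to $2t-1$ distinct vertices $x\ne s$, each satisfying
\[
d(x)\le d(a)+d^2(a,x)<d(a)+d^2(a,b)=d(b).
\]
At most $t-1$ of them lie in $B_r$, and the others lie in earlier blocks.
\end{proof}

\section{Initialization}

Let $p=3\ell$. The following procedure, $\Build(i)$, is called with $S_i=\emptyset$. It constructs $S_i$ and $H_{i+1}$ from $H_i$.
\begin{enumerate}
\item Set $H_{i+1}=\emptyset$, and partition $H_i$ into $\lceil |H_i|/t\rceil$ batches of at most $t$ vertices.
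\item Make $p$ \emph{passes}. Each pass goes through the batches one at a time and does the following.
\begin{enumerate}
\item Run $\Search(a)$ in parallel for all $a$ in the batch, and put the new edges in $S_i$.
\item Hide each vertex whose in-degree in $S_i$ has become at least $8pt$, and add it to $H_{i+1}$.
\end{enumerate}
\item After the last pass, unhide all hidden vertices.
\end{enumerate}

\begin{lemma}\label{lem:build}
$\Build(i)$ takes $\Ot(1+|H_i|(t^2+m/n))$ work and $\Ot(1+|H_i|/t)$ span. During and after the call, the following hold.
\begin{enumerate}
\item \textbf{Size Bound.} $|H_{i+1}|\le|H_i|/4$.
\item \textbf{Multiplicity.} $S_i$ has at most $p$ edges from any one vertex to any other.
\item \textbf{Congestion.} Every vertex has in-degree at most $9pt$ in $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $H_i$ is searched from $p$ times, and each search adds fewer than $2t$ edges, with distinct heads. This gives Item~2 and $|S_i|\le 2pt|H_i|$. Since $8pt|H_{i+1}|\le|S_i|$, Item~1 follows. A batch adds at most $t$ edges into any vertex, and it adds none if that vertex already has $8pt$ incoming edges in $S_i$. This gives Item~3.

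Outside of $\Build(i)$, the set $S_i$ only loses edges, so Items~2 and~3 hold for all levels at all times. In particular, every in-degree in $G$ is $\Ot(t+m/n)$. Hiding and unhiding $H_{i+1}$ thus takes $\Ot(|H_i|(t+m/n))$ work. The searches take $\Ot(|H_i|t^2)$ work by Lemma~\ref{lem:search}, and this also covers updating and checking the in-degree counters at the heads of new edges. Each of the $p\lceil|H_i|/t\rceil$ batch steps has span $\Ot(1)$.
\end{proof}

The procedure $\Rebuild(i)$ removes all shortcuts of levels $i,\dots,\ell-1$ and then calls $\Build(i),\dots,\Build(\ell-1)$ in order. We initialize the hierarchy by setting $H_0=V_0\setminus\{s\}$ and calling $\Rebuild(0)$.

\section{Deleting Blocks}

Once a block $B$ has been found, it is removed by the following procedure, $\Delete(B)$.
\begin{enumerate}
\item \textbf{Remove the block.} Delete $B$ and its incident edges from $G$ and from the hierarchy. For each shortcut $(a,x)$ with $a\notin B$ and $x\in B$, we say that $a$ \emph{loses} that shortcut.
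\item \textbf{Promote.} For each $a$ and $i$, we count the level-$i$ shortcuts that $a$ has lost since the last $\Build(i)$. If Step~1 raised this count from below $t$ to at least $t$, add $a$ to all of $H_{i+1},\dots,H_\ell$. This is one \emph{promotion}.
\item \textbf{Rebuild on overflow.} If $|H_{i+1}|>n/2^{i+1}$ for some $i$, call $\Rebuild(i)$ for the least such $i$.
\end{enumerate}
In this section we consider initialization followed by $\Delete(B_1),\dots,\Delete(B_R)$, where edges leaving $s$ may be added between the calls. We first bound the cost.

\begin{lemma}\label{lem:cost}
The hierarchy is balanced after initialization and after each call to $\Delete$. Together these operations take $\Ot(nt^2+m)$ work and $\Ot(n/t)$ span.
\end{lemma}

\begin{proof}
When $\Rebuild(i)$ is called, we have $|H_j|\le n/2^j$ for all $j\le i$, by the choice of $i$. Lemma~\ref{lem:build} then gives
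\begin{equation}\label{eq:slack}
|H_{j+1}|\le|H_j|/4\le n/2^{j+2}\qquad\text{right after each call }\Build(j).
\end{equation}
So the hierarchy is balanced as claimed.

A vertex has at most $9pt\ell$ incoming shortcuts when it is deleted, so at most $9pt\ell n$ shortcuts are ever lost. Each promotion accounts for $t$ losses of its own. Hence there are at most $9p\ell n$ promotions.

Suppose that Step~3 calls $\Rebuild(i)$. By~\eqref{eq:slack}, the set $H_{i+1}$ has gained more than $n/2^{i+2}$ vertices since the last $\Build(i)$, each through a different promotion. For fixed $i$ these time intervals are disjoint, so Step~3 calls $\Rebuild(i)$ at most $36p\ell\cdot2^i$ times. Each such call builds from sets $H_i,\dots,H_{\ell-1}$ of total size at most $2n/2^i$. Including initialization, the sum of $|H_j|$ over all calls $\Build(j)$ at all levels is therefore at most $2n+72p\ell^2n=\Ot(n)$. The number of these calls is at most $\ell(R+1)=\Ot(n/t)$. By Lemma~\ref{lem:build}, they take $\Ot(nt^2+m)$ work and $\Ot(n/t)$ span in total.

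Storing $G_0$ takes $\Ot(n+m)$ work and $\Ot(1)$ span. The rest of each $\Delete$ takes $\Ot(1)$ span, and $\Ot(1)$ work per removed vertex, removed edge, and promotion.
\end{proof}

We now show that the shortcuts shorten every tight path inside the next block.

\begin{lemma}\label{lem:hops}
Consider the hierarchy just before $\Delete(B_r)$, and let $0\le i\le\ell$. Let $P$ be a tight path of $G_0$ whose vertices all lie in $B_r\setminus H_i$. Then there is a tight path with the same ends as $P$ that uses only vertices of $P$ and at most $2i$ edges, all from $E_0\cup S_0\cup\dots\cup S_{i-1}$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ there is no such $P$, because $B_r\subseteq H_0$. Assume the lemma for some $i<\ell$, let $P$ be a tight path of $G_0$ in $B_r\setminus H_{i+1}$, and put $A=V(P)\cap H_i$. If $A$ is empty, the induction hypothesis applies to $P$ itself, so assume that it is not.

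Consider the most recent call $\Build(i)$. No lower level has been built since, as that would have caused another $\Build(i)$. Also, since this call reset $H_{i+1}$, only deleted vertices have left $H_{i+1}$. So no vertex of $P$ has been added to $H_{i+1}$ during or after the call. This has three consequences.
\begin{enumerate}
\item[(a)] No vertex of $P$ was hidden during the call. All current edges of $E_0\cup S_0\cup\dots\cup S_{i-1}$ between vertices of $P$ were present and visible throughout it.
\item[(b)] Every $a\in A$ was already in $H_i$ during the call, so every pass ran $\Search(a)$. Indeed, a later promotion into $H_i$ would also have added $a$ to $H_{i+1}$.
\item[(c)] Let $a\in A$ and $u,b\in V(P)$. If tight edges $(a,u)$ and $(u,b)$ were present at the start of a pass, then that pass put a tight edge $(a,b)$ in $S_i$. Otherwise, by (a), (b), and Lemma~\ref{lem:merge}, it gave $a$ at least $t$ level-$i$ shortcuts into $B_1\cup\dots\cup B_{r-1}$. By now $a$ would have lost all of them and been promoted into $H_{i+1}$.
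\end{enumerate}
By (c), ordinary path doubling takes place along $P$.

\begin{claim}
Let $0\le j\le\ell$. Let $a\in A$, and let $b$ be a later vertex of $P$ with fewer than $2^j$ vertices of $A$ strictly between $a$ and $b$. Then $E_0\cup S_i$ contained a tight edge $(a,b)$ after $2i+1+j$ passes.
\end{claim}

\begin{proof}
Note that $2i+1+j\le p$. For $j=0$, the part of $P$ strictly between $a$ and $b$ avoids $H_i$. If this part is nonempty, shorten it by the induction hypothesis of the lemma. We obtain a tight path $a,x_0,\dots,x_q=b$ on vertices of $P$, with $q\le 2i+1$ and $(a,x_0)\in E_0$. By (a), this path was present throughout the call. By (c), pass $k$ added a tight edge $(a,x_k)$, for $k=1,\dots,q$.

For $j\ge1$, we may assume that some vertex of $A$ lies strictly between $a$ and $b$. Let $u$ be a median of these vertices along $P$. The claim for $j-1$ applies to both $(a,u)$ and $(u,b)$, so by (c) the next pass added a tight edge $(a,b)$.
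\end{proof}

Now let $a$ be the first vertex of $P$ in $A$. The part of $P$ before $a$, if any, avoids $H_i$. It shortens to at most $2i$ edges, and one more edge of $P$ leads to $a$. If $a$ is not the end of $P$, the claim with $j=\ell$ gives a tight edge from $a$ to the end, because $|A|<2^\ell$. That edge is still present, since its ends have not been deleted and level $i$ has not been rebuilt. The resulting path has at most $2i+2$ edges, all from $E_0\cup S_0\cup\dots\cup S_i$.
\end{proof}

\section{Putting It All Together}

\begin{theorem}\label{thm:final}
Given a directed graph with $n$ vertices, $m$ edges, and nonnegative real weights, a source $s$, and any $t\in[1,n]$, the distances from $s$ and a shortest-path tree can be computed deterministically in $\Ot(nt^2+m)$ work and $\Ot(n/t)$ span.
\end{theorem}

\begin{proof}
Apply the reductions of Section~\ref{sec:prelim} and initialize the hierarchy. While some edge of $G$ leaves $s$, perform the following round.
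\begin{enumerate}
\item \textbf{Search.} Run $\Search(s)$ a total of $2\ell$ times, one after another.
\item \textbf{Settle.} Let $B$ be the set of heads of the $t$ lightest edges leaving $s$, or of all these edges if there are fewer. For each $v\in B$, report the weight $w(s,v)$ as the distance to $v$.
\item \textbf{Relax and delete.} For each edge $(v,x)\in E_0$ with $v\in B$ and $x\in V(G)\setminus B$, add an edge $(s,x)$ of weight $w(s,v)+w(v,x)$. Then call $\Delete(B)$.
\end{enumerate}
At the end, report all remaining vertices other than $s$ as unreachable. Every edge added here or by a search has the weight of a walk in $G$ with the same ends, and hence of such a walk in $G_0$, as promised in Section~\ref{sec:prelim}.

\begin{claim}
For $r=1,\dots,R$, round $r$ takes place, selects $B=B_r$, and reports the correct distances.
\end{claim}

\begin{proof}
Assume this for the earlier rounds, and let $y\in B_r$. Take a shortest path from $s$ to $y$ in $G_0$, and let $x_0$ be its first vertex in $B_r$. The predecessor of $x_0$ is $s$ or lies in an earlier block. So $G$ has a tight edge $(s,x_0)$, from the input or from Step~3 of an earlier round. In particular, round $r$ takes place.

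The part of the path from $x_0$ to $y$ is tight and lies in $B_r$, and $H_\ell=\emptyset$ because the hierarchy is balanced. Lemma~\ref{lem:hops} with $i=\ell$ thus gives a tight path $s,x_0,\dots,x_q=y$ in $G$ with $q\le2\ell$. During Step~1 no vertex is hidden and the earlier blocks are gone, so the second outcome of Lemma~\ref{lem:merge} cannot occur. The $k$th search therefore adds a tight edge $(s,x_k)$, for $k=1,\dots,q$.

After Step~1, we thus have $w(s,y)=d(y)$ for every $y\in B_r$. Any other edge $(s,x)$ leads to a later block, so its weight is at least $d(x)>\max_{y\in B_r}d(y)$. If $|B_r|<t$, there is no later block. Hence Step~2 selects exactly $B_r$.
\end{proof}

After round $R$, only $s$ and the unreachable vertices remain, so the algorithm stops with the correct distances. For the tree, let every reachable vertex other than $s$ choose a tight incoming edge of $G_0$ as its parent edge. These edges form no cycle, because $d$ strictly increases along them. Skipping the vertices created by the degree reduction gives a shortest-path tree of the original graph.

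By Lemma~\ref{lem:search}, Steps~1 and~2 take $\Ot(t^2)$ work and $\Ot(1)$ span in each of the $R=O(n/t)$ rounds. The relaxations in Step~3 handle each edge of $G_0$ at most once, and take $\Ot(1)$ span per round. Choosing parents takes $\Ot(n+m)$ work and $\Ot(1)$ span. Lemma~\ref{lem:cost} covers initialization and all calls to $\Delete$. The total is $\Ot(nt^2+m)$ work and $\Ot(n/t)$ span.
\end{proof}

\begin{thebibliography}{RHM$^+$23}

\bibitem[ABPS26]{ABPS26}
V.~Ashvinkumar, A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak.
Parallel reachability and shortest paths on non-sparse digraphs: Near-linear work and sub-square-root depth.
In \emph{ICALP}, 2026. arXiv:2605.03892.

\bibitem[Bat68]{Bat68}
K.~E. Batcher.
Sorting networks and their applications.
In \emph{AFIPS Spring Joint Computer Conference}, 1968.

\bibitem[BFS16]{BFS16}
G.~E. Blelloch, D.~Ferizovic, and Y.~Sun.
Just join for parallel ordered sets.
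In \emph{SPAA}, 2016.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{Journal of Algorithms}, 1(4):301--358, 1980.

\bibitem[CDKL19]{CDKL19}
K.~Censor-Hillel, M.~Dory, J.~H. Korhonen, and D.~Leitersdorf.
Fast approximate shortest paths in the congested clique.
In \emph{PODC}, 2019. arXiv:1903.05956.

\bibitem[CF23]{CF23}
N.~Cao and J.~T. Fineman.
Parallel exact shortest paths in almost linear work and square root depth.
In \emph{SODA}, 2023.

\bibitem[HLLZ26]{HLLZ26}
I.~M. Hair, G.~Z. Li, J.~Li, and J.~Zhang.
Improved strongly polynomial work-span tradeoffs for directed single source shortest paths.
arXiv:2607.19342, 2026.

\bibitem[KNS26]{KNS26}
A.~Karczmarz, W.~Nadara, and M.~Soko\l owski.
Strongly polynomial parallel work-depth tradeoffs for directed SSSP.
In \emph{SODA}, 2026. arXiv:2510.19780.

\bibitem[Lif26]{Lif26}
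G.~Lifshitz.
Parallel exact all-pairs shortest paths.
arXiv:2612.47483.

\bibitem[PW20]{PW20}
M.~Probst Gutenberg and C.~Wulff-Nilsen.
Fully-dynamic all-pairs shortest paths: Improved worst-case time and space bounds.
In \emph{SODA}, 2020. arXiv:2001.10801.

\bibitem[RHM$^+$23]{RHM23}
V.~Rozho\v{n}, B.~Haeupler, A.~Martinsson, C.~Grunau, and G.~Zuzic.
Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances.
In \emph{STOC}, 2023.

\bibitem[Spe97]{Spe97}
T.~H. Spencer.
Time-work tradeoffs for parallel algorithms.
\emph{Journal of the ACM}, 44(5):742--778, 1997.

\bibitem[SS99]{SS99}
H.~Shi and T.~H. Spencer.
Time-work tradeoffs of the single-source shortest paths problem.
\emph{Journal of Algorithms}, 30(1):19--32, 1999.

\end{thebibliography}
\end{document}
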